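\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{On lattices with no sublattice of prescribed order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06B05; Secondary 05D05, 05D40}
\keywords{Finite lattices, orders of sublattices, Birkhoff's problem, breadth, doubling}

\begin{document}
\begin{abstract}
For a positive integer \(n\), let \(\psi(n)\) be the least integer such that every lattice with at least \(\psi(n)\) elements has a sublattice with exactly \(n\) elements. Birkhoff asked for this function. In 1969, Havas and Ward showed that it exists and is at most doubly exponential.

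We prove that
\[
 2^{n^{2/3-o(1)}}\le\psi(n)\le2^{n^2}
\]
for large \(n\), so that \(\log\log\psi(n)=\Theta(\log n)\). With breadth in place of size, we obtain the exact exponent: the largest breadth of a lattice with no \(n\)-element sublattice is \(n^{2/3+o(1)}\).
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A \emph{sublattice} of a lattice is a nonempty subset closed under joins and meets. Its \emph{order} is its number of elements. Lattices are finite throughout, and logarithms are to base two. The \emph{length} of a lattice is one less than the largest size of a chain. We write \(M_t\) for the lattice of length two with \(t\) atoms, and \(2^{[b]}\) for the lattice of subsets of \([b]=\{1,\ldots,b\}\).

A lattice need not have sublattices of all smaller orders. For example, \(2^{[3]}\) has none of order seven. Birkhoff asked the following in his \emph{Lattice Theory} \cite{Birkhoff}.

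\begin{problem}[Birkhoff]
Given \(n\), find the least integer \(\psi(n)\) such that every lattice with at least \(\psi(n)\) elements has a sublattice of order exactly \(n\).
\end{problem}

Havas and Ward \cite{HavasWard} proved that \(\psi(n)\) exists, with the bound \(n^{3^n}\). The reason for its existence is that a sufficiently large lattice contains an \(n\)-element chain or a copy of \(M_{n-2}\). Rival \cite{Rival} studied dismantlable lattices, which have sublattices of every smaller order. Nowakowski and Rival \cite{NowakowskiRival} studied the set of orders of sublattices in terms of breadth and length. The subspace lattices of projective planes of prime order give a quadratic lower bound for \(\psi(n)\). We know of no earlier superpolynomial lower bound, and no earlier upper bound that is less than doubly exponential.

We determine \(\log\psi(n)\) up to a constant power.

\begin{theorem}\label{thm:main}
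For every \(\varepsilon>0\) and all sufficiently large \(n\),
\[
 2^{n^{2/3-\varepsilon}}\le\psi(n)\le2^{n^2}.
\]
In particular, \(\log\log\psi(n)=\Theta(\log n)\).
\end{theorem}

Thus every large lattice with \(N\) elements has sublattices of all orders up to \((\log N)^{1/2}\), while some miss an order of size at most \((\log N)^{3/2+o(1)}\).

\subsection{The upper bound}

For \(u\le v\), let \(F(u,v)\) be the number of maximal chains of the interval \([u,v]\); in particular, \(F(u,u)=1\). The upper bound comes from the following inequality.

\begin{theorem}[Chain inequality]\label{thm:chains}
Let \(t\ge2\). If a lattice \(L\) has length at most \(h\) and no sublattice \(M_t\), then
\[
 \sum_{x\in L}\frac1{F(0,x)F(x,1)}\le(2t)^h.
\]
\end{theorem}

This bounds the number of elements in the middle of an interval in terms of the two halves. An induction can therefore double the length at each step, instead of increasing it by one. Section~\ref{sec:upper} proves the inequality and carries out this induction.

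\subsection{The lower bound}

Our examples miss a whole range of orders.

\begin{theorem}[Lattices with a gap]\label{thm:gap}
Let \(0<\varepsilon<2/3\), let \(n\) be sufficiently large, and put \(b=\lfloor n^{2/3-\varepsilon}\rfloor\). There is a lattice which has a homomorphism onto \(2^{[b]}\) and has no sublattice \(K\) with
\[
 n^{1-\varepsilon/4}\le|K|\le n.
\]
\end{theorem}

The construction has two ingredients. Section~\ref{sec:gadget} gives an extension of \(2^{[6]}\) in which a sublattice has either at most \(n^{1/3+o(1)}\) elements or more than \(n\). The second alternative holds whenever the sublattice projects onto \(2^{[6]}\). Section~\ref{sec:doubling} gives an extension of \(2^{[b]}\), using the doubling construction of Day \cite{Day1970,Day1992}. There, a sublattice whose image has substantially more than \(b\) elements must generate all patterns on six coordinates in many fibres. In Section~\ref{sec:lower} we attach the first extension to six randomly chosen coordinates in every fibre of the second.

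\subsection{Breadth}

The \emph{breadth} of a lattice is the largest size of a subset in which no element lies below the join of the others. For this parameter the construction has the best possible exponent.

\begin{theorem}[Breadth]\label{thm:breadth}
The largest breadth of a lattice with no sublattice of order \(n\) is \(n^{2/3+o(1)}\).
\end{theorem}

We do not determine the corresponding exponent in Theorem~\ref{thm:main}. It remains open whether \(\log\psi(n)=n^{2/3+o(1)}\).

\section{Big intervals}\label{sec:big}

Call an interval \emph{big} if it has more than \(n\) elements. We show that a lattice with many big intervals, placed one above another, has a sublattice of order \(n\). The first lemma supplies a piece of suitable size in each interval.

\begin{lemma}\label{lem:cube-root}
A lattice \(L\) with at least two elements has a proper sublattice of order at least \((|L|/2)^{1/3}\).
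\end{lemma}

\begin{proof}
We may suppose that \(|L|\ge3\). Let \(k\) be the largest order of a proper sublattice, and let \(X\) be a maximal set of pairwise complementary elements of \(L\setminus\{0,1\}\). Deleting one element of \(X\) from \(X\cup\{0,1\}\) leaves a proper sublattice, so \(|X|\le k\).

By maximality, each \(y\in L\) satisfies \(x\wedge y>0\) or \(x\vee y<1\) for some \(x\in X\). For fixed \(x\), the elements of the first kind lie in the intervals \([a,1]\) with \(0<a\le x\). There are at most \(k\) such intervals, each with at most \(k\) elements. The second kind is dual. Hence \(|L|\le2k^3\).
\end{proof}

\begin{lemma}[Stacking]\label{lem:stack}
Suppose that \(x_0<x_1<\cdots<x_H\) in \(L\), and that every interval \([x_{i-1},x_i]\) is big. If \(H\ge4n^{2/3}\), then \(L\) has a sublattice of order \(n\).
\end{lemma}

\begin{proof}
There are at least \(2n^{2/3}\) intervals \([x_{2i},x_{2i+1}]\), and each lies strictly below the next. A union of sublattices of these intervals is therefore a sublattice. We choose them in turn.

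Suppose that \(m\ge1\) elements are still needed. In the next interval, take an inclusion-minimal sublattice with more than \(m\) elements. By Lemma~\ref{lem:cube-root}, it has a sublattice of some order \(k\) with \((m/2)^{1/3}\le k\le m\). Concavity gives
\[
 m^{2/3}-(m-k)^{2/3}\ge\tfrac23m^{-1/3}k>\tfrac12.
\]
Thus the number of elements still needed reaches zero within \(2n^{2/3}\) steps.
\end{proof}

\section{The upper bound}\label{sec:upper}

We first prove the chain inequality. We then apply it with a modified length, in which a big interval counts for about \(n^{1/3}\) steps.

\subsection{Counting maximal chains}

We use the weighted Tur\'an theorem of Motzkin and Straus \cite{MotzkinStraus}. Suppose that a graph has no clique on \(t\) vertices and has nonnegative vertex weights \(\omega(x)\) with sum \(\Omega\). Then the sum of \(\omega(x)\omega(y)\) over all ordered nonadjacent pairs, including those with \(x=y\), is at least \(\Omega^2/(t-1)\).

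\begin{proof}[Proof of Theorem~\ref{thm:chains}]
We may take \(h\) to be an integer, and induct on it. The assertion is clear when \(|L|\le2\). Otherwise put \(L^\circ=L\setminus\{0,1\}\) and
\[
 \omega(x)=\frac1{F(0,x)F(x,1)},\qquad
 \Omega=\sum_{x\in L^\circ}\omega(x).
\]
Join two elements of \(L^\circ\) when they are complementary. This graph has no clique on \(t\) vertices. Every nonadjacent pair lies above a common atom or below a common coatom. After dualizing if necessary, we therefore have
\begin{equation}\label{eq:turan}
 \frac{\Omega^2}{2(t-1)}
 \le\sum_{a\text{ atom}}\Bigl(\sum_{a\le x<1}\omega(x)\Bigr)^2.
\end{equation}
For each atom \(a\), the Cauchy--Schwarz inequality gives
\[
 \Bigl(\sum_{a\le x<1}\omega(x)\Bigr)^2
 \le\Bigl(\sum_{a\le x<1}\frac1{F(a,x)F(x,1)}\Bigr)
    \Bigl(\sum_{a\le x<1}\omega(x)\frac{F(a,x)}{F(0,x)}\Bigr).
\]
Induction in \([a,1]\) bounds the first factor by \((2t)^{h-1}\). The second factors sum to \(\Omega\), because \(F(0,x)\) is the sum of \(F(a,x)\) over the atoms \(a\le x\). Hence \eqref{eq:turan} yields \(\Omega\le2(t-1)(2t)^{h-1}\). The elements \(0\) and \(1\) contribute at most two more, and the theorem follows.
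\end{proof}

\subsection{Halving an interval}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let \(L\) have no sublattice of order \(n\). Its length is less than \(n\), and it contains no \(M_n\). Thus Theorem~\ref{thm:chains} applies with \(t=n\) to each of its intervals.

\emph{The cost of an interval.} Put \(k=\lceil n^{1/3}\rceil\). Give a step \(x<y\), not necessarily a covering pair, cost \(k\) if \([x,y]\) is big and cost one otherwise. Let \(c(u,v)\) be the largest total cost of a chain from \(u\) to \(v\), with \(c(u,u)=0\). This is at least the length of \([u,v]\), and
\[
 c(u,x)+c(x,v)\le c(u,v)\qquad(u\le x\le v).
\]
Lemma~\ref{lem:stack} gives \(c(0,1)\le n+4n^{2/3}k\le9n\).

For real \(s\ge1\), let \(\nu(s)\) and \(\phi(s)\) be the largest values of \(\log|[u,v]|\) and \(\log F(u,v)\), respectively, among intervals of cost at most \(s\). Let \(\phi^*(s)\) be the largest value of \(\log F(u,v)\) among intervals satisfying
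\begin{equation}\label{eq:almost}
 c(x,v)\le s\quad\text{whenever }u<x\le v,
\end{equation}
or satisfying the dual condition. An interval satisfying \eqref{eq:almost} has cost at most \(s+k\) and length at most \(s+1\). By Theorem~\ref{thm:chains}, it has at most \((2n)^{s+1}2^{\phi(s)}\) atoms. Consequently
\begin{equation}\label{eq:star}
 \phi(s)\le\phi^*(s)\le\min\bigl\{\phi(s+k),\ 2\phi(s)+(s+1)\log(2n)\bigr\}.
\end{equation}

\emph{Counting elements.} Let \(c(u,v)\le2s\). Call \(y\in[u,v]\) a \emph{pivot} if \(F(u,y)F(y,v)\le2^{2\phi^*(s)}\). Theorem~\ref{thm:chains} shows that there are at most \((2n)^{2s}2^{2\phi^*(s)}\) pivots.

Let \(x\in[u,v]\). If \(c(u,x)\) and \(c(x,v)\) are both at most \(s\), then \(x\) is a pivot. If \(c(x,v)>s\), choose \(y\in[x,v]\) maximal subject to \(c(y,v)>s\). Then \(c(u,y)<s\), and \([y,v]\) satisfies \eqref{eq:almost}, so \(y\) is a pivot. The remaining case is dual. Hence every element lies in an interval \([u,y]\) or \([y,v]\) of cost at most \(s\), where \(y\) is a pivot. This gives
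\begin{equation}\label{eq:elements}
 \nu(2s)\le\nu(s)+2\phi^*(s)+2s\log(2n)+1.
\end{equation}

\emph{Counting chains.} In a lattice with \(N\) elements, let \(d_y\) be the number of lower covers of \(y\). Two elements have at most one common upper cover, so \(\sum_y\binom{d_y}2\le\binom N2\). It follows that there are at most \(2N^{3/2}\) covering pairs.

Take a maximal chain of \([u,v]\), where \(u<v\) and \(c(u,v)\le2s\). Let \(x\) be its last element other than \(v\) with \(c(u,x)\le s\), and let \(y\) be the next element. Then \(c(y,v)\le s\). Choosing first this covering pair and then the two remaining parts of the chain gives
\begin{equation}\label{eq:maximal-chains}
 \phi(2s)\le\tfrac32\nu(2s)+2\phi(s)+1.
\end{equation}

\emph{The recurrence.} An interval of cost at most \(k/2\) is not big, so \(\nu(k/2)\le\log n\) and \(\phi(k/2)\le k\log n\). Apply \eqref{eq:elements} and \eqref{eq:maximal-chains} three times, using the second upper bound in \eqref{eq:star}. We find that \(\nu(4k)\) and \(\phi(4k)\) are \(O(k\log n)\).

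Now put \(s_j=(2+2^{j+1})k\), so that \(s_0=4k\) and \(s_{j+1}/2+k=s_j\). The first upper bound in \eqref{eq:star} gives, in each coordinate,
\[
 \begin{pmatrix}\nu(s_{j+1})\\ \phi(s_{j+1})\end{pmatrix}
 \le\begin{pmatrix}1&2\\3/2&5\end{pmatrix}
 \begin{pmatrix}\nu(s_j)\\ \phi(s_j)\end{pmatrix}+O(2^jk\log n).
\]
The eigenvalues of the matrix are \(3\pm\sqrt7\). Thus \(\nu(s_j)=O(2^{\gamma j}k\log n)\), where \(\gamma=\log(3+\sqrt7)\). We have \(\gamma<5/2\), since \((3+\sqrt7)^2=16+6\sqrt7<32\). The least \(j\) with \(s_j\ge9n\) satisfies \(2^j=O(n^{2/3})\), and hence
\[
 \log|L|=O\bigl(n^{(2\gamma+1)/3}\log n\bigr)=o(n^2).
\]
This proves the upper bound.
\end{proof}

\section{A small lattice with a gap}\label{sec:gadget}

All the extensions in our construction have one form, which we describe first. We then use a random graph to make a gap in the orders of sublattices. A projective plane allows a bounded configuration to force a sublattice across this gap. Throughout this section, \(n\) is sufficiently large.

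\subsection{Bands}

\begin{definition}\label{def:band}
Let \(A,C\) be lattices, and let \(\lambda,\mu:A\to C\) be order-preserving maps with \(\lambda\le\mu\). Their \emph{band} is
\[
 \{(a,c)\in A\times C:\lambda(a)\le c\le\mu(a)\},
\]
with the product order. The element \((a,c)\) lies \emph{over} \(a\) and has \emph{value} \(c\).
\end{definition}

A band is a lattice, with operations
\begin{equation}\label{eq:band}
 \begin{aligned}
 (a,c)\vee(a',c')&=\bigl(a\vee a',\ c\vee c'\vee\lambda(a\vee a')\bigr),\\
 (a,c)\wedge(a',c')&=\bigl(a\wedge a',\ c\wedge c'\wedge\mu(a\wedge a')\bigr).
 \end{aligned}
\end{equation}
Indeed, \(c\), \(c'\) and \(\lambda(a\vee a')\) all lie below \(\mu(a\vee a')\), so the first displayed element belongs to the band. It lies below every common upper bound because \(\lambda\) preserves order. The second formula is dual.

The projection to \(A\) is therefore a surjective homomorphism. Moreover, the values of the members of a sublattice over a fixed \(a\), if there are any, form a sublattice of \(C\).

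\subsection{A random lattice of length three}

Put
\[
 Q=20n,\qquad p=\frac{Q^{-2/3}}{\log Q},\qquad m=\lceil Q^{1/3}\log^4Q\rceil.
\]
The next proof adapts the deletion argument used for Ramsey numbers by Erd\H os \cite{Erdos} and Krivelevich \cite{Krivelevich}.

\begin{lemma}\label{lem:graph}
There is a bipartite graph with two parts of size \(Q\), no four-cycle, and the following property. If \(S\) lies in either part and \(m\le|S|\le1/p\), then at least \(Qp^2|S|^2/16\) vertices have two or more neighbours in \(S\).
\end{lemma}

\begin{proof}
Choose each edge between the parts independently with probability \(p\). Fix \(S\), and put \(s=|S|\) and \(E=Qp^2s^2\). Then \(E\ge s\log^2Q\). A \emph{cherry} is a two-edge path with both ends in \(S\).

A vertex in the other part is the middle of a cherry with probability at least \(\binom s2p^2(1-p)^s\ge p^2s^2/6\). These events are independent. By Chernoff's bound, at least \(E/8\) of them occur, except with probability \(e^{-\Omega(E)}\).

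Call the union of a cherry and a four-cycle \emph{bad} if they share an edge. The expected number of bad subgraphs is at most
\[
 \eta=\frac E2\,(2Q^2p^3+Qp^2)=o(E).
\]
For \(j=\lceil E/128\rceil\), the probability that there are \(j\) edge-disjoint bad subgraphs is at most \(\eta^j/j!\le e^{-j}\). There are at most \(2Q^s\) choices of \(S\) of size \(s\). A union bound therefore gives a graph in which neither failure occurs for any \(S\).

Delete the edges of a maximal family of edge-disjoint four-cycles. No four-cycle remains. Given \(S\), choose at least \(E/8\) cherries of the original graph with distinct middle vertices; they are edge-disjoint. Suppose that at least \(E/16\) of them lose an edge, and unite each of these with one deleted cycle sharing an edge with it.

If two of these bad subgraphs share an edge, then some deleted cycle shares an edge with both cherries. A cherry shares edges with at most two deleted cycles, and a cycle with at most four chosen cherries. Hence each bad subgraph shares an edge with at most eight of them, including itself. A greedy choice gives \(j\) edge-disjoint ones, a contradiction. Thus at least \(E/16\) chosen cherries survive.
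\end{proof}

Call the parts \(X,X'\). Put \(x<x'\) when \(x\in X\) and \(x'\in X'\) are adjacent, and adjoin a least and a greatest element. Since there is no four-cycle, the result is a lattice \(G_0\). A common neighbour of two vertices is their join or their meet.

\begin{lemma}\label{lem:G0}
A sublattice \(K\) of \(G_0\) with at most \(n\) elements has fewer than \(m\) elements in each of \(X\) and \(X'\).
\end{lemma}

\begin{proof}
Let \(s=\max\{|K\cap X|,|K\cap X'|\}\), and suppose that \(s\ge m\). If \(s\le1/p\), Lemma~\ref{lem:graph} gives at least \(s\log^2Q/16>s\) elements of \(K\) in one part. Otherwise, applying it to a subset of size \(\lfloor1/p\rfloor\) gives at least \(Q/17>n\) elements of \(K\). Both conclusions are impossible.
\end{proof}

\begin{remark}
Take an inclusion-minimal sublattice of \(G_0\) with more than \(n\) elements. All its proper sublattices have order at most \(2m=O(n^{1/3}\log^4n)\). Hence the exponent in Lemma~\ref{lem:cube-root} cannot be improved.
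\end{remark}

\subsection{Forcing a large sublattice}

\begin{proposition}\label{prop:gadget}
There are a lattice \(G\) and order-preserving maps \(\alpha\le\beta\) from \(2^{[6]}\) to \(G\) such that:
\begin{enumerate}
\item[(i)] every sublattice of \(G\) with at most \(n\) elements has order \(O(n^{1/3}\log^4n)\);
\item[(ii)] every sublattice of the band of \(\alpha,\beta\) which projects onto \(2^{[6]}\) has more than \(n\) elements.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a prime \(q\) with \(m\le q\le2m\), and let \(\Pi\) be the lattice of subspaces of \(\mathbb F_q^3\), viewed as a projective plane. A \emph{quadrangle} is a set of four points, no three collinear. Since \(\mathbb F_q\) is a prime field, every quadrangle generates \(\Pi\). A set of points containing no quadrangle lies on a line, with at most one exception. A proper sublattice of \(\Pi\) thus has at most \(q+2\) points and, dually, at most \(q+2\) lines. Its order is at most \(2q+6\).

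\emph{The lattice \(G\).} Fix a line \(\ell\), with points \(y_0,\ldots,y_q\). Choose distinct \(x_1,\ldots,x_q\in X\), and put \(x_0=0\in G_0\). Let \(G\) be the band of the following maps from \(\Pi\) to \(G_0\):
\[
 \lambda(y)=\begin{cases}0,&y\le\ell,\\1,&\text{otherwise},\end{cases}
 \qquad
 \mu(y)=\begin{cases}0,&y=0,\\x_i,&y=y_i,\\1,&\text{otherwise}.\end{cases}
\]
Suppose that a sublattice \(K\) of \(G\) projects onto \(\Pi\). Each \(y_i\) is the meet of two lines other than \(\ell\), and the only value over such a line is \(1\). By \eqref{eq:band}, \(K\) contains \((y_i,x_i)\). For \(i\ge1\), it then contains \((y_i,x_i)\vee(y_0,0)=(\ell,x_i)\). Lemma~\ref{lem:G0}, applied to the values over \(\ell\), shows that \(|K|>n\).

If \(|K|\le n\), its image therefore has at most \(2q+6\) elements. It has at most \(2m\) members over \(\ell\), and at most two over any other element. This proves (i).

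\emph{The maps \(\alpha\) and \(\beta\).} Choose \(g_1,\ldots,g_4\in G\) over the points of a quadrangle. For \(S\subseteq[6]\), put \(\alpha(S)=\beta(S)=1\) if \(S\not\subseteq[4]\). For \(S\subseteq[4]\), put \(\alpha(S)=0\) and
\[
 \beta([4])=1,\qquad\beta([4]\setminus\{i\})=g_i,\qquad
 \beta(S)=0\quad(|S|\le2).
\]
Suppose that a sublattice of this band projects onto \(2^{[6]}\). For \(S=[4]\setminus\{i\}\), the meet of its members over \(S\cup\{5\}\) and \(S\cup\{6\}\) is \((S,g_i)\). It therefore contains \(([4],g_i\vee g_j)\) whenever \(i\ne j\). Its values over \([4]\) form a sublattice of \(G\) whose image in \(\Pi\) contains the six sides of the quadrangle, and hence its points. That image is \(\Pi\), so there are more than \(n\) values. This proves (ii).
\end{proof}

\section{Doubling the Boolean lattice}\label{sec:doubling}

We next construct an extension of \(2^{[b]}\) whose sublattices are forced to generate all patterns on six coordinates. Fix an integer \(\rho\ge2\), let \(b\) be sufficiently large in terms of \(\rho\), and suppose that \(b\le n\). Implied constants may now depend on \(\rho\).

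\subsection{Windows and centres}

Let \(1,\rho,\ldots,\rho^{r-1}\) be the powers of \(\rho\) not exceeding \(b\). A \emph{window} is a set
\[
 \{i\delta,i\delta+1,\ldots,(i+3)\delta-1\}
\]
which meets \(\{0,\ldots,b\}\), where \(i\in\mathbb Z\) and \(\delta\) is one of these powers. Each of \(0,\ldots,b\) belongs to exactly \(3r\) windows. For \(x\subseteq[b]\), define two sets of windows by
\[
 \lambda(x)=\{J:\max J<|x|\},\qquad
 \mu(x)=\{J:\min J\le|x|\}.
\]
Let \(T\) be the band of these maps from \(2^{[b]}\) to the lattice of all sets of windows. It has \(2^{3r}\) elements over each \(x\). Equivalently, \(T\) is obtained by applying Day's doubling \cite{Day1992} to the convex set \(\{x:|x|\in J\}\), once for each window \(J\).

Given windows \(J_1,\ldots,J_6\), the \emph{pattern} of \((x,Y)\in T\) is \(\{i\in[6]:J_i\in Y\}\). If \(|x|\) lies below all six windows, the pattern is empty. If it lies above all six, the pattern is \([6]\). On the elements over a fixed \(x\), the pattern is a homomorphism to \(2^{[6]}\).

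\begin{definition}\label{def:centre}
Let \(D\) be a sublattice of \(2^{[b]}\). A member \(z\in D\) is a \emph{centre} of \(D\) if there are windows \(J_1,\ldots,J_6\) containing \(|z|\) with the following property: in every sublattice of \(T\) with image \(D\), all subsets of \([6]\) occur as patterns over \(z\). We call \((J_1,\ldots,J_6)\) a \emph{witness} for \(z\).
\end{definition}

We shall find centres in products of two chains. Call a chain of sets \(a_{-6}\subset a_{-5}\subset\cdots\subset a_6\) \emph{deep} if, with \(\Delta_i=|a_i|-|a_{-i}|\),
\begin{equation}\label{eq:deep}
 \min\bigl\{|a_i|-|a_0|,\ |a_0|-|a_{-i}|\bigr\}\ge3\rho(\Delta_{i-1}+1)
 \qquad(1\le i\le6).
\end{equation}

\begin{lemma}[Two deep chains]\label{lem:centre}
Let \(u,v\in D\). If each of the intervals \([u\cap v,u]\) and \([u\cap v,v]\) of \(D\) contains a deep chain, then \([u\cap v,u\cup v]\) contains a centre of \(D\).
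\end{lemma}

\begin{proof}
Call the chains \((a_j)\) and \((a'_j)\), and define \(\Delta'_i\) from the second. By symmetry, assume that \(\Delta_5\le\Delta'_5\). The sets
\[
 z_j=a_j\cup a'_0,\qquad z_j^+=a_j\cup a'_6,\qquad z_j^-=a_j\cup a'_{-6}
\]
belong to \(D\). Since \(a_i\cap a'_j=u\cap v\) for all \(i,j\), their unions and intersections can be computed in the two chains separately. We show that \(z=z_0\) is a centre.

\emph{Choosing the windows.} For \(1\le i\le6\), let \(\delta_i\) be the least of \(1,\rho,\rho^2,\ldots\) exceeding \(\Delta_{i-1}\). Then \(\delta_i\le\rho(\Delta_{i-1}+1)\le b\). Let \(J_i\) be the window of size \(3\delta_i\) whose middle third contains \(|z|\). It contains all integers within distance \(\delta_i\) of \(|z|\), and none at distance \(2\delta_i\) or more. By \eqref{eq:deep}, the number \(|z_j|\) lies below \(J_i\) for \(j\le-i\), in \(J_i\) for \(-i<j<i\), and above \(J_i\) for \(j\ge i\).

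For \(-5\le j\le5\), we also have
\[
 |z_j^+|\ge|z|-\Delta_5+3\rho(\Delta'_5+1)\ge|z|+2\delta_6.
\]
Thus \(|z_j^+|\) lies above all six windows. Similarly, \(|z_j^-|\) lies below all six.

\emph{Generating the patterns.} Let \(K\) be a sublattice of \(T\) with image \(D\), and fix \(1\le i\le5\). We use
\[
 z_{-i}=z_{-i}^+\cap z_6,\qquad z=z_{-i}\cup z_0^-.
\]
The members of \(K\) over \(z_{-i}^+\) and \(z_6\) have pattern \([6]\). By \eqref{eq:band}, their meet has pattern \(\{j:J_j\in\mu(z_{-i})\}=\{i+1,\ldots,6\}\). Join it with a member over \(z_0^-\), whose pattern is empty. None of the six windows belongs to \(\lambda(z)\), so we obtain the pattern \(\{i+1,\ldots,6\}\) over \(z\).

Dually, the identities \(z_i=z_i^-\cup z_{-6}\) and \(z=z_i\cap z_0^+\) give the pattern \(\{1,\ldots,i\}\) over \(z\). These initial and final segments generate \(2^{[6]}\), and the lemma follows.
\end{proof}

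\subsection{Finding deep chains}

Put
\[
 \kappa=\lceil\log^7b\rceil,\qquad d=(6\rho+1)^6.
\]

\begin{lemma}\label{lem:deep}
Each of the following contains a deep chain:
\begin{enumerate}
\item[(i)] a chain of at least \(\kappa\) subsets of \([b]\);
\item[(ii)] the family of all sets \(o\cup\bigcup_{i\in I}P_i\) with \(I\subseteq[d]\), where \(o,P_1,\ldots,P_d\) are pairwise disjoint and each \(P_i\) is nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(A_6\) be the set of sizes in the chain. Suppose that \(A_i\) has been chosen, with least element \(f\) and greatest element \(g\). At most \(6\rho\) integers of \([f,g]\) are at distance less than \(3\rho\) from \(\{f,g\}\). The others split into \(O(\log b)\) intervals \(I\) of integers, each at distance at least \(3\rho|I|\) from \(\{f,g\}\). Indeed, those whose distance lies in \([3\rho2^j,3\rho2^{j+1})\) split into at most \(6\rho\) intervals with at most \(2^j\) integers each.

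Let \(A_{i-1}\) be a largest set of the form \(A_i\cap I\). Since \(|A_6|\ge\log^7b\), six steps leave a nonempty set \(A_0\). Choose \(a_0\) in the chain with size in \(A_0\). For \(i\ge1\), let \(a_{-i},a_i\) have sizes \(\min A_i,\max A_i\). The interval \(I\) containing \(A_{i-1}\) contains \(|a_0|\) and has \(|I|\ge\Delta_{i-1}+1\). This gives \eqref{eq:deep}.

(ii) Order the sets \(P_i\) by nondecreasing size, and put \(e_i=(6\rho+1)^i-1\). For \(1\le i\le6\), divide the sets numbered \(e_{i-1}+1,\ldots,e_i\) into two groups of \(3\rho(e_{i-1}+1)\) sets. Call their unions \(R_i^-\) and \(R_i^+\), and define
\[
 a_0=o\cup R_1^-\cup\cdots\cup R_6^-,\qquad
 a_i=a_{i-1}\cup R_i^+,\qquad a_{-i}=a_{1-i}\setminus R_i^-.
\]
Then \(\Delta_{i-1}\) is the total size of the first \(e_{i-1}\) sets. Every later set \(P_j\) satisfies \((e_{i-1}+1)|P_j|\ge\Delta_{i-1}+1\). Hence \(|R_i^\pm|\ge3\rho(\Delta_{i-1}+1)\), as required.
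\end{proof}

\subsection{Counting centres}

We recall Birkhoff's representation \cite{Birkhoff} of a sublattice \(D\) of \(2^{[b]}\). Consider the points lying in some but not all members of \(D\). Group them into \emph{blocks} according to the members containing them. Order the blocks by putting \(P\le P'\) when every member containing \(P'\) contains \(P\). The members of \(D\) are precisely the unions of its least member with down-sets of blocks.

If \(|D|\le n\), an antichain of blocks has at most \(w=\lfloor\log n\rfloor\) members. By Dilworth's theorem \cite{Dilworth}, the blocks can then be partitioned into at most \(w\) chains.

\begin{lemma}\label{lem:many-centres}
There are at most \(\exp(O(b\log^2n))\) sublattices \(D\) of \(2^{[b]}\) with \(|D|\le n\). If such a sublattice has \(Z\) centres, then
\[
 |D|\le(b+1+Z)(\log n)^{O(1)}.
\]
\end{lemma}

\begin{proof}
For each point of \([b]\), record whether it lies in every member, in no member, or in a block. In the last case, record the least point of its block and the least points of the at most \(w\) blocks covered by that block. These data determine \(D\), and there are at most \((b+2)^{b(w+1)}\) possibilities.

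For the second assertion, regard the members of \(D\) as down-sets of blocks. Put \(\Lambda=2d\cdot4^d\kappa\). Say that \(z\) is \emph{near} \(y\) if \(y\subseteq z\) and \(z\setminus y\) consists of at most \(\Lambda\) blocks, of which at most \(2d\) are maximal in \(z\). Given \(y\), these maximal blocks determine \(z\). Each is among the lowest \(\Lambda\) blocks outside \(y\) in its chain of the Dilworth partition. Hence at most
\[
 (w\Lambda+1)^{2d}=(\log n)^{O(1)}
\]
members are near any one \(y\). There are at most \(b\) principal down-sets. It therefore suffices to show that every nonempty down-set \(z\) is near a centre or a principal down-set.

\emph{Many maximal blocks.} Suppose that \(z\) has at least \(2d\) maximal blocks. Choose two disjoint groups of \(d\) of them, and let \(u,v\) be obtained from \(z\) by removing one group each. Lemmas~\ref{lem:deep}(ii) and~\ref{lem:centre} give a centre between \(u\cap v\) and \(z\). The member \(z\) is near this centre.

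\emph{Few maximal blocks.} Otherwise let \(j_1,\ldots,j_e\), with \(e<2d\), be the principal down-sets generated by the maximal blocks of \(z\). Suppose that \(z\) is near none of them. Each \(z\setminus j_i\) is then an up-set of \(z\) with more than \(\Lambda\) blocks. Within it, choose an up-set \(U_i\) of \(z\) with exactly \(4^d\kappa\) blocks. The union \(U\) of the \(U_i\) has at most \(\Lambda\) blocks, and \(o=z\setminus U\) belongs to \(D\).

The \emph{type} of a block \(P\in U\) is the nonempty set \(\{i:P\in j_i\}\). Call a type \emph{common} if at least \(\kappa\) blocks of \(U\) have it. There are fewer than \(4^d\) types, so the blocks of \(U_i\) supply a common type omitting \(i\).

Choose an inclusion-minimal common type \(\tau\), an index \(i\in\tau\), and a common type \(\tau'\) omitting \(i\). By minimality, there is an index \(i'\in\tau'\setminus\tau\). Put \(u=o\cup j_i\) and \(v=o\cup j_{i'}\). The blocks of type \(\tau\) lie in \(u\setminus v\), and those of type \(\tau'\) lie in \(v\setminus u\). Thus both \([u\cap v,u]\) and \([u\cap v,v]\) contain chains with more than \(\kappa\) members. Lemmas~\ref{lem:deep}(i) and~\ref{lem:centre} give a centre between \(o\) and \(z\), and \(z\) is near it.
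\end{proof}

\section{The lower bound}\label{sec:lower}

We now combine the two extensions. Over each member of \(2^{[b]}\), the band of Proposition~\ref{prop:gadget} will read the pattern on one tuple of windows. A random choice of these tuples detects every image with many centres.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take \(\rho=\lceil2^{3/\varepsilon}\rceil\), and construct \(T\) as in Section~\ref{sec:doubling}. Then \(r\le\log n\) and \(2^{3r}\le8b^\varepsilon\).

\emph{Choosing the tuples.} Independently for each \(x\subseteq[b]\), choose \(\chi(x)\) uniformly from the \((3r)^6\) six-tuples of windows containing \(|x|\). If \(D\) has at least \(b\log^9n\) centres, the probability that \(\chi(z)\) is a witness for none of its centres \(z\) is at most
\[
 \exp\bigl(-b\log^9n/(3r)^6\bigr)\le\exp\bigl(-3^{-6}b\log^3n\bigr).
\]
By the first part of Lemma~\ref{lem:many-centres}, we may fix \(\chi\) so that this failure occurs for no such \(D\) with \(|D|\le n\).

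\emph{The lattice.} Take \(G,\alpha,\beta\) from Proposition~\ref{prop:gadget}. Let \(C\) consist of disjoint copies \(G^{(0)},\ldots,G^{(b)}\) of \(G\), each placed entirely below the next. For \((x,Y)\in T\), let \(S(x,Y)\) be its pattern with respect to \(\chi(x)\). Define two maps from \(T\) to \(C\) by sending \((x,Y)\) to the copies of
\[
 \alpha(S(x,Y))\quad\text{and}\quad\beta(S(x,Y))
\]
in \(G^{(|x|)}\). Both preserve order. Indeed, if \((x,Y)\le(x',Y')\), then either \(|x|<|x'|\), or \(x=x'\) and \(S(x,Y)\subseteq S(x,Y')\). Let \(L\) be their band. It has surjective homomorphisms
\[
 L\longrightarrow T\longrightarrow2^{[b]}.
\]

\emph{Its sublattices.} Let \(K\) be a sublattice of \(L\) with \(|K|\le n\), and let \(K'\) and \(D\) be its images in \(T\) and \(2^{[b]}\). Suppose that \(\chi(z)\) is a witness for some centre \(z\) of \(D\). By \eqref{eq:band}, the map
\[
 (z,Y,g)\longmapsto(S(z,Y),g)
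\]
is a homomorphism from the part of \(K\) over \(z\) to the band of \(\alpha,\beta\). Definition~\ref{def:centre}, applied to \(K'\), shows that its image projects onto \(2^{[6]}\). Proposition~\ref{prop:gadget}(ii) then gives \(|K|>n\), a contradiction.

Consequently \(D\) has fewer than \(b\log^9n\) centres, and Lemma~\ref{lem:many-centres} gives \(|D|\le b(\log n)^{O(1)}\). Also \(|K'|\le2^{3r}|D|\). The values of \(K\) over any member of \(K'\) form a sublattice of a copy of \(G\) with at most \(n\) elements. By Proposition~\ref{prop:gadget}(i),
\[
 |K|\le b^{1+\varepsilon}n^{1/3}(\log n)^{O(1)}
 \le n^{1-\varepsilon/3}(\log n)^{O(1)}<n^{1-\varepsilon/4}
\]
for sufficiently large \(n\). Thus \(L\) has the required gap.
\end{proof}

\begin{proof}[Completion of Theorem~\ref{thm:main}]
We may suppose that \(\varepsilon<2/3\). Apply Theorem~\ref{thm:gap} with \(\varepsilon/2\). For large \(n\), the resulting lattice has at least \(2^b\ge2^{n^{2/3-\varepsilon}}\) elements and no sublattice of order \(n\). The upper bound was proved in Section~\ref{sec:upper}.
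\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:breadth}]
In the lattice of Theorem~\ref{thm:gap}, choose an element over each singleton of \([b]\). None lies below the join of the others. The breadth is therefore at least \(\lfloor n^{2/3-\varepsilon}\rfloor\).

Conversely, let \(L\) have breadth \(B\) and no sublattice of order \(n\). Choose \(a_1,\ldots,a_B\), none below the join of the others. Distinct subsets of these elements have distinct joins. Put \(k=\lfloor\log n\rfloor+1\), and let \(x_i=a_1\vee\cdots\vee a_{ik}\) for \(1\le i\le B/k\), with \(x_0=0\). Each interval \([x_{i-1},x_i]\) has at least \(2^k>n\) elements. Lemma~\ref{lem:stack} gives \(\lfloor B/k\rfloor<4n^{2/3}\), and hence \(B=O(n^{2/3}\log n)\).
\end{proof}

\end{document}
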